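\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\parskip=\medskipamount
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sq}{\widehat{\Box}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\dz}{\mathrm{d}\zeta^{(-4)}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}

\title{Effective action of $\cN=2$ and $\cN=4$ super Yang-Mills:\\
all loops without harmonic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a harmonic superspace representation of the effective action of a general $\cN=2$ super Yang-Mills theory which has no coinciding harmonic singularities at any loop order, for arbitrary off-shell backgrounds. The quantum gauge superfield is a single isotriplet, and its self-interactions are summed by a solution of Nahm's equations. The remaining harmonic integrals converge absolutely, graph by graph, and can be done algebraically. In the $\cN=4$ theory the ghosts and the hypermultiplet combine into one determinant built from transverse projectors. As an application, we compute the one-loop action on the Coulomb branch of $SU(2)$ $\cN=4$ super Yang-Mills to all orders in both the constant field strength and the auxiliary field.
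\end{abstract}

\section{Introduction}

In harmonic superspace \cite{GIKOS,Z}, every $\cN=2$ super Yang-Mills theory has an off-shell description by unconstrained superfields, which depend on extra coordinates $u^\pm_i$ on a two-sphere. The propagators \cite{GIOS} are distributions on this sphere, and so are their background-covariant versions \cite{BBKO,BKO}. A supergraph can therefore contain a product of distributions with a common singular point, or a distribution at equal arguments. These are the coinciding harmonic singularities of ref.~\cite{GNS}.

So far they have been removed case by case. The manifestly analytic form of the gauge propagator advocated in \cite{GNS} is one tool; see \cite{BIP} for an example. For $\cN=4$ SYM at one loop, Buchbinder and Kuzenko \cite{BK} cancelled them for on-shell backgrounds by passing to an integral over covariantly linear superfields. Kuzenko and McArthur \cite{KM} then proposed the formula
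\begin{equation}
\Gamma^{(1)}_{\rm KM}=-\frac{\ri}{2}\int_0^\infty\frac{\rd t}{t}\,
\Tr\big(\re^{-\ri t\sq}\,\Pi\big)~,
\label{KM}
\end{equation}
where $\sq$ is the analytic d'Alembertian and $\Pi$ the transverse projector. This is regular for every background, but off shell it is reached by discarding a singular term proportional to the equations of motion. They evaluated it to all orders for a constant on-shell background, in agreement with \cite{BKT}, and at four-derivative order off shell. The one-loop hypermultiplet determinant was treated in \cite{KM2}, and one-loop divergences in general gauges have been studied in six dimensions \cite{BIMS}.

Beyond one loop, the harmonic dependence of the propagators is known to factorize when the background is on shell \cite{K1}, and particular two-loop supergraphs have been computed \cite{KM3,K2}. The singularities then have to be dealt with in each graph separately. We know of no earlier scheme which has been shown to avoid them at all orders.

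Here we give such a scheme, for any gauge group, any hypermultiplet content and any background. We use the background Landau gauge, which is a limiting member of the family of gauges in \cite{GIOS,BBKO}. The new results are the summation of its gauge vertices (section 2), the all-loop proof of regularity (section 3), an all-loop projector formula for $\cN=4$ SYM (section 4), and the exact off-shell evaluation both of our one-loop action and of (\ref{KM}) (section 5). Functional integrals are understood as generating their Feynman rules. The regularity statement concerns integrands at fixed loop momenta, and we do not address the ultraviolet regularization of the momentum integrals.

We follow the conventions of \cite{KM} and work in the $\tau$-frame of the background, so that $\cD^{\pm\pm}$ carry no connection. In particular $u^{+i}u^-_i=1$, $(u_1^+u_2^+)=u_1^{+i}u^+_{2i}$, and $\int\rd^{12}z\,\rd u=\int\dz(\cD^+)^4$. For an isotriplet $Y^{ij}$ we write $Y^{\pm\pm}=Y^{ij}u^\pm_iu^\pm_j$ and $Y^{+-}=Y^{ij}u^+_iu^-_j$. The space of covariantly analytic superfields of charge $q$ is $\cA_q$. With
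\begin{equation}
X^{ij}=-\frac{\ri}{4}\,\cD^{\alpha(i}\cD^{j)}_\alpha\cW~,
\end{equation}
the pure Yang-Mills equation of motion is $X^{ij}=0$, and
\begin{align}
\sq={}&\cD^m\cD_m+\frac{\ri}{2}(\cD^{+\alpha}\cW)\cD^-_\alpha
+\frac{\ri}{2}(\bar\cD^+_{\dot\alpha}\bar\cW)\bar\cD^{-\dot\alpha}\nonumber\\
&+X^{++}\cD^{--}-X^{+-}+\frac12\{\bar\cW,\cW\}~.
\end{align}

We use three published results. First, $\sq$ commutes with $(\cD^+)^4$, and on $\cA_q$ it obeys \cite{BBKO,BKO,BK}
\begin{equation}
\sq=-\frac12(\cD^+)^4(\cD^{--})^2~,\qquad
[\cD^{++},\sq]=(q-1)X^{++}~.
\label{box}
\end{equation}
Second, the harmonic distributions satisfy \cite{GIOS}
\begin{equation}
\cD^{++}_1\frac{1}{(u_1^+u_2^+)^n}
=\frac{(\cD_1^{--})^{n-1}}{(n-1)!}\,\delta^{(n,-n)}(u_1,u_2)~.
\label{dist}
\end{equation}
Third, the hypermultiplet Green's function $G:\cA_3\to\cA_1$, with $\cD^{++}G=1$, is given for any background by eqs.~(7) and (13) of \cite{KM2}:
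\begin{align}
G(1,2)&=(\cD^+_1)^4\,\gamma(1,2)~,\nonumber\\
\gamma(1,2)&=\frac{(u_1^-u_2^+)^2}{(u_1^+u_2^+)}\,\delta^{12}(z_1-z_2)\label{G}\\
&\quad-\frac{1}{\sq_1}\Big\{(u_1^+u_2^+)(\cD_1^-)^4
-\frac{\ri}{2}(u_1^-u_2^+)\Delta_1^{--}\Big\}\delta^{12}(z_1-z_2)~.\nonumber
\end{align}
Of the operator $\Delta^{--}=\cD^{\alpha\dot\alpha}\cD^-_\alpha\bar\cD^-_{\dot\alpha}+\dots$ we only need to know that it is a differential operator in $z$, quadratic in $u^-$.

\section{The all-loop effective action}

The classical action is $S=S_{\rm YM}[V^{++}]-\int\dz\,\breve q^+\cD^{++}q^+$. Split the fields as $V^{++}\to V^{++}+v^{++}$ and $q^+\to Q^++q^+$, and put $\nabla^{++}=\cD^{++}+\ri v^{++}$. The terms of $S_{\rm YM}$ of second and higher order in $v^{++}$ are \cite{Z,BBKO}
\begin{equation}
\Delta S=\frac{1}{g^2}\tr\int\rd^{12}z\sum_{n=2}^\infty\frac{(-\ri)^n}{n}
\int\rd u_1\cdots\rd u_n\,
\frac{v^{++}(z,u_1)\cdots v^{++}(z,u_n)}{(u_1^+u_2^+)\cdots(u_n^+u_1^+)}~.
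\label{Zup}
\end{equation}
The Faddeev-Popov procedure inserts $\delta[\cD^{++}v^{++}-f^{(+4)}]\Det(\cD^{++}\nabla^{++})$ into the functional integral \cite{BBKO}. The customary average over $f^{(+4)}$ leads to a gauge propagator containing a harmonic delta-function. We set $f^{(+4)}=0$ instead. Then $v^{++}$ lies in the transverse space
\begin{equation}
\cT=\{v^{++}\in\cA_2:\ \cD^{++}v^{++}=0\}~,\qquad
v^{++}=v^{ij}(z)\,u^+_iu^+_j~.
\end{equation}

We claim that the effective action is the one-particle irreducible part of
\begin{equation}
\re^{\ri\Gamma}=\Det^{-1/2}(\cD^{++})^2
\int_{\cT}[\rd v]\int[\rd\breve q\,\rd q]\,
\Det(\cD^{++}\nabla^{++})\;\re^{\ri S[V+v,\,Q+q]}~,
\label{main}
\end{equation}
and that on $\cT$ the series (\ref{Zup}) sums to
\begin{equation}
\Delta S=\frac{1}{3g^2}\tr\int\rd^{12}z\int_0^1\rd r\,(1-r)\,T^{ij}(r)\,T_{ij}(r)~,
\label{sum}
\end{equation}
where $T^{ij}$ solves Nahm's equations \cite{Nahm} at each point $z$,
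\begin{equation}
\frac{\rd T^{ij}}{\rd r}=-\frac{\ri}{2}\,[T^{ik},T^j{}_k]~,\qquad T^{ij}(0)=v^{ij}~.
\label{nahm}
\end{equation}
For an arbitrary off-shell background, the resulting Feynman rules have the following properties.

\noindent{\bf 1.} The gauge vertices contain no harmonic integrals.

\noindent{\bf 2.} The gauge propagator is a polynomial in the harmonics.

\noindent{\bf 3.} In every supergraph, with any number of loops, the harmonic integrals converge absolutely and reduce to finite algebra.

\noindent We establish the first two properties in this section and the third in the next.

All propagators can be built from $G$. If $q^+\in\cA_1$ and $\cD^{++}q^+=0$, then $(\cD^{--})^2q^+=0$, and hence $\sq q^+=0$. Since $\sq$ is invertible in perturbation theory, $\cD^{++}$ is injective on $\cA_1$ and $G$ is its two-sided inverse. Consider the operator $G_0=-u^-_iG\,u^{-i}$ from $\cA_4$ to $\cA_0$. Using $[\cD^{++},u^-_i]=u^+_i$ we find
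\begin{equation}
G_0\cD^{++}=u^-_iG\,u^{+i}~,\qquad
(\cD^{++})^2G_0=1~,\qquad G_0(\cD^{++})^2=1~.
\end{equation}
Thus $-G_0$ is the $\omega$-hypermultiplet propagator, in the form given in \cite{K2}. The projector onto $\cT$ along $\cD^{++}\cA_0$ is
\begin{equation}
\Pi=1-\cD^{++}G_0\cD^{++}=-u^+_iG\,u^{+i}~.
\end{equation}
It is the projector $\Pi^{(2,2)}_{\rm T}$ of \cite{KM}, and it is symmetric because $\cD^{++}$ is antisymmetric. In terms of kernels,
\begin{align}
G_0(1,2)&=(u_1^-u_2^-)\,G(1,2)~,\nonumber\\
(G_0\cD^{++})(1,2)&=-(u_1^-u_2^+)\,G(1,2)~,\label{kernels}\\
\Pi(1,2)&=(u_1^+u_2^+)\,G(1,2)~.\nonumber
\end{align}

To obtain (\ref{main}), write a general element of $\cA_2$ as $v^{++}+\cD^{++}\lambda$ with $v^{++}\in\cT$. The two terms are orthogonal in the metric $\tr\int\dz(v^{++})^2$, which we also use to normalize the measure on $\cT$. The Jacobian is $\Det^{1/2}(\cD^{++})^2$, and the integral of $\delta[(\cD^{++})^2\lambda]$ over $\lambda$ gives $\Det^{-1}(\cD^{++})^2$. Their product is the prefactor in (\ref{main}). The equations of motion have not been used.

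To prove (\ref{sum}), contract (\ref{nahm}) with $u^+_iu^+_j$, and define $U(r,z,u)$ by the second of the equations
\begin{equation}
\frac{\rd T^{++}}{\rd r}=\ri\,[T^{+-},T^{++}]~,\qquad
\frac{\rd U}{\rd r}=-\ri\,U\,T^{+-}~,\quad U(0)=1~.
\end{equation}
Both have unique solutions as power series in $v^{ij}$. They imply that $UT^{++}U^{-1}$ is independent of $r$, and so equals $v^{++}$. Since $\cD^{++}T^{+-}=T^{++}$, we also have
\begin{equation}
\frac{\rd}{\rd r}\big\{(\cD^{++}U)U^{-1}\big\}=-\ri\,UT^{++}U^{-1}=-\ri v^{++}~.
\end{equation}
It follows that $U^{-1}(\cD^{++}+\ri rv^{++})U=\cD^{++}$. In other words, $U$ is the bridge to the $\tau$-frame of $V^{++}+rv^{++}$, and in that frame $v^{++}$ becomes $T^{++}(r)$.

Now apply (\ref{Zup}) with $V^{++}+rv^{++}$ as the background. Its $n=2$ term gives
\begin{equation}
g^2\frac{\rd^2}{\rd r^2}S_{\rm YM}[V+rv]
=\tr\int\rd^{12}z\,\rd u_1\rd u_2\,
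\frac{T^{++}(u_1)\,T^{++}(u_2)}{(u_1^+u_2^+)^2}~.
\label{hess}
\end{equation}
By (\ref{dist}), the integral $\int\rd u_2\,T^{++}(u_2)/(u_1^+u_2^+)^2$ has the same $\cD_1^{++}$ derivative as $T^{--}(u_1)$. The two are equal, because $\cD^{++}$ is injective at negative charge. Finally $\tr\int\rd u\,T^{++}T^{--}=\frac13\tr T^{ij}T_{ij}$, and two integrations in $r$ give (\ref{sum}).

The use of a linear flow of holomorphic structures to solve Nahm's equations is due to Hitchin \cite{H83}. Eq.~(\ref{hess}) is a superspace counterpart of his relation between the quadratic invariant of Nahm data and the second logarithmic derivative of a theta function \cite{H98}.

With $b^{ij}=-\frac{\ri}{2}[v^{ik},v^j{}_k]$, the first terms of (\ref{sum}) are
\begin{equation}
\Delta S=\frac{1}{g^2}\tr\int\rd^{12}z\,
\Big\{\frac16\,v^{ij}v_{ij}+\frac19\,v^{ij}b_{ij}+\frac1{12}\,b^{ij}b_{ij}+O(v^5)\Big\}~.
\end{equation}
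Since $v^{--}=\frac12(\cD^{--})^2v^{++}$, eq.~(\ref{box}) turns the quadratic term into
$-\frac{1}{2g^2}\tr\int\dz\,v^{++}\sq v^{++}$. Off shell, $\sq$ does not preserve $\cT$, and the kinetic operator is $\Pi\sq\Pi$. To invert it, subtract from $\sq$ its off-diagonal part:
\begin{align}
\sq_{\rm T}&=\sq-E~,\nonumber\\
E&=\Pi\sq(1-\Pi)+(1-\Pi)\sq\Pi
=\Pi X^{++}G_0\cD^{++}+\cD^{++}G_0X^{++}\Pi~.
\label{E}
\end{align}
The last equality follows from (\ref{box}) with $q=0$ and $q=2$. The operator $\sq_{\rm T}$ commutes with $\Pi$, and it is invertible as a power series in the background. Up to a constant factor, the gauge propagator is $P=\sq_{\rm T}^{-1}\Pi$. As $P=\Pi P\Pi$, its kernel is annihilated by $\cD^{++}_1$ and $\cD^{++}_2$. Therefore
\begin{equation}
P(1,2)=P^{ij,kl}(z_1,z_2)\,u^+_{1i}u^+_{1j}\,u^+_{2k}u^+_{2l}~,
\label{P}
\end{equation}
which is property 2. The kernel of $\exp(-\ri t\sq_{\rm T})\Pi$ has the same form.

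\section{Harmonic integrals}

The precise version of property 3 is as follows. Take any supergraph generated by (\ref{main}). Expand it to any finite order in the background, about a vacuum with constant commuting $\cW$ and $\bar\cW$, and fix generic external and loop momenta. {\it After the Grassmann integrations, the integrand is a finite sum of terms
\begin{equation}
\frac{p(u_1,\dots,u_N)}{\prod_{(ab)\in C}(u_a^+u_b^+)}~,
\label{form}
\end{equation}
where $p$ is a polynomial and the links $(ab)\in C$ form disjoint open chains.} Here $Q^+$ is taken to have a finite harmonic expansion. For a general smooth $Q^+$, the numerator $p$ is smooth.

To prove this, note that the gauge vertices carry no harmonics, and that by (\ref{P}) a gauge line supplies only polynomial factors. Every other vertex is bilinear in the hypermultiplets or in the ghosts. Their lines thus form closed loops, and open chains ending on $\breve Q^+$ and $Q^+$. Each harmonic variable belongs to exactly one such loop or chain.

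By (\ref{kernels}), each of these lines is $G$ times a polynomial. The vacuum value of $\sq$ is harmonic-independent, and the rest of $\sq$ is a differential operator with polynomial coefficients. The second term of $\gamma$ in (\ref{G}) is therefore polynomial at each order, and a line contributes at most one simple pole. It remains to show that a closed loop never contributes all of its poles at once.

Apart from a polynomial factor in the integrand, a loop with $n\geq1$ vertices is
\begin{equation}
\int\dz_1\cdots\dz_n\,
\tr\big\{G(1,2)\,v^{++}(2)\,G(2,3)\cdots G(n,1)\,v^{++}(1)\big\}~,
\end{equation}
where each $v^{++}$ stands for the analytic end of a gauge line. Keep the harmonics fixed and distinct. Use the factor $(\cD_n^+)^4$ in $G(n,1)$ to complete the measure at vertex $n$ to the full superspace measure. Do the same at vertex $n-1$, and continue down to vertex 2. Each step is allowed, because all other factors are analytic at the vertex concerned. The integrand becomes
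\begin{equation}
\tr\big\{[(\cD_1^+)^4\gamma(1,2)]\,v^{++}(2)\,\gamma(2,3)\cdots\gamma(n,1)\,v^{++}(1)\big\}~.
\end{equation}
In the term with $n$ poles, the delta-functions in $\gamma(2,3),\dots,\gamma(n,1)$ identify all the points $z_j$. This leaves the factor
\begin{equation}
(\cD_1^+)^4\,\delta^{12}(z_1-z_2)\Big|_{\theta_1=\theta_2}=0~,
\end{equation}
which vanishes since eight spinor derivatives are needed to remove $\delta^8(\theta_1-\theta_2)$. At fixed loop momentum the bosonic delta-function is a plane wave, so this zero multiplies a finite quantity. The gauge lines have not been touched, and the argument applies to every loop independently. This proves (\ref{form}). The case $n=1$ is the observation of \cite{KM2}; it also covers the variations which define the one-loop ghost and hypermultiplet determinants.

The function $|(u_1^+u_2^+)|^{-1}$ is integrable on the sphere, with an integral independent of $u_1$. Integrating from the ends of the chains shows that (\ref{form}) is absolutely integrable. Each of these integrations is algebraic. If $p_j$ has charge $+1$ and isospin $j$, then $\cD^{++}\cD^{--}p_j=(j+\frac12)^2p_j$, so that (\ref{dist}) gives
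\begin{equation}
\int\rd u_2\,\frac{p_j(u_2)}{(u_1^+u_2^+)}=\frac{\cD^{--}p_j(u_1)}{(j+\frac12)^2}~.
\end{equation}

No contact terms were lost by keeping the harmonics distinct, because the product of propagators is integrable even before the Grassmann integrations. For $n\geq3$ this holds because the convolution of two simple poles is only logarithmically singular. For $n=2$ the two residues contain the factors $(\theta_{12}^iu^+_{1i})^4$ and $(\theta_{12}^iu^+_{2i})^4$, where $\theta_{12}=\theta_1-\theta_2$. Their product is proportional to $(u_1^+u_2^+)^4\delta^8(\theta_{12})$, which cancels the double pole. For $n=1$ the residue vanishes at $\theta_1=\theta_2$. By dominated convergence, every regularization which cuts off the poles without increasing their modulus gives the same answer.

The Landau gauge has a cost. Since $\Pi$ contains $1/\sq$, the propagator of a massless gauge multiplet has a $1/p^4$ term, and an infrared regulator is needed in general. At a generic point of the Coulomb branch, with $Q^+=0$, this too can be avoided, by a superspace version of the maximal Abelian gauge \cite{tH}.

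Write the full prepotential as $a^{++}+v^{++}$. Here $a^{++}$, which includes both background and fluctuation, lies in the Cartan subalgebra $\mathfrak h$, and $v^{++}$ lies in its orthogonal complement $\mathfrak m$. Impose $\cD^{++}v^{++}=0$, with $\cD^{++}$ covariant with respect to the whole of $a^{++}$. The Faddeev-Popov operator on $\mathfrak m$-valued parameters is
\begin{equation}
\lambda\ \mapsto\ (\cD^{++})^2\lambda+\ri\,\cD^{++}[v^{++},\lambda]_{\mathfrak m}
+\big[v^{++},[v^{++},\lambda]_{\mathfrak h}\big]~.
\end{equation}
The ghost lines are now $G_0\cD^{++}$ and $G_0$, both of which appear in (\ref{kernels}). The proof above therefore applies to the integral over $v^{++}$, the ghosts and the hypermultiplets, with $a^{++}$ as an off-shell background. All $v^{++}$ lines are massive.

The result depends on $a^{++}$ only through its $\tau$-frame connection, which is determined by the spinor components $A^i_{\hat\alpha}(z)$, $\hat\alpha=(\alpha,\dot\alpha)$. In terms of flat derivatives, $A^+_{\hat\alpha}=-D^+_{\hat\alpha}\Omega$, where $D^{++}\Omega=a^{++}$ and $\int\rd u\,\Omega=0$. One integration by parts gives
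\begin{equation}
A^i_{\hat\alpha}=2\int\rd u\,u^{-i}D^+_{\hat\alpha}\Omega
=-\int\rd u\,u^{-i}D^-_{\hat\alpha}a^{++}~.
\end{equation}
Fix the remaining Abelian symmetry in the Feynman gauge. The harmonic delta-function in $\langle a^{++}a^{++}\rangle$ is then integrated against polynomials. The propagator $\langle AA\rangle$ is harmonic-independent and has only a simple pole at $p^2=0$. This perturbation theory has neither harmonic singularities nor $1/p^4$ propagators.

\section{The $\cN=4$ theory}

Let the hypermultiplet be in the adjoint representation, and set $Q^+=0$. We claim that (\ref{main}) reduces to
\begin{equation}
\re^{\ri\Gamma[V]}=\int_{\cT}[\rd v]\;
\Det_{\cT}^{1/2}\big(\Pi\,\Pi'\,\Pi\big)\;\re^{\ri S_{\rm YM}[V+v]}~,
\label{N4}
\end{equation}
where a prime marks an operator built from $\nabla^{++}$ instead of $\cD^{++}$. Thus the effective action is determined at all loops by the transverse projector and by (\ref{sum}).

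By (\ref{kernels}) and its transpose, the kernels of $G'$, $G_0'\nabla^{++}$ and $\nabla^{++}G_0'$ agree at coinciding points. Comparing variations, we see that the hypermultiplet integral $\Det^{-1}\nabla^{++}$ equals $\Det^{-1/2}(\nabla^{++})^2$. Let $J$ be the product of this factor with the two determinants in (\ref{main}). Then $J=1$ at $v^{++}=0$, and
\begin{equation}
\delta\ln J=\ri\Tr\Big\{\delta v^{++}
\big[(\cD^{++}\nabla^{++})^{-1}\cD^{++}-N'\big]\Big\}~,\qquad N'=G_0'\nabla^{++}~.
\label{dJ}
\end{equation}

On the other hand, $\Pi'=1-\nabla^{++}N'$ and $\Pi'\nabla^{++}=0$ give $\Pi'\delta\Pi'=-\ri\,\Pi'\delta v^{++}N'$. The variation $\delta\Pi'$ is the sum of this operator and its transpose. With the symmetric operator $Y=(\Pi\Pi'\Pi)^{-1}\Pi$, where the inverse is taken on $\cT$, we obtain
\begin{equation}
\delta\ln\Det_{\cT}^{1/2}(\Pi\Pi'\Pi)=\frac12\Tr(Y\delta\Pi')
=-\ri\Tr\big(\delta v^{++}N'\,Y\Pi'\big)~.
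\label{dP}
\end{equation}
The trace may be cycled here because $Y$ has a polynomial kernel. The operator $Y\Pi'$ is the identity on $\cT$ and annihilates $\nabla^{++}\cA_0$. These two spaces span $\cA_2$, so
\begin{equation}
Y\Pi'=1-\nabla^{++}(\cD^{++}\nabla^{++})^{-1}\cD^{++}~.
\end{equation}
Since $N'\nabla^{++}=1$, eqs.~(\ref{dJ}) and (\ref{dP}) coincide. This proves (\ref{N4}).

At one loop, (\ref{N4}) gives
\begin{equation}
\Gamma^{(1)}=-\frac{\ri}{2}\int_0^\infty\frac{\rd t}{t}\,
\Tr\big(\re^{-\ri t\sq_{\rm T}}\,\Pi\big)~.
\label{one}
\end{equation}
No term has been discarded in deriving it. On shell $E=0$, and (\ref{one}) coincides with (\ref{KM}). Off shell, expand (\ref{KM}) in $E$ using $\sq=\sq_{\rm T}+E$. The linear term vanishes, because $\Pi$ commutes with $\sq_{\rm T}$ and $\Pi E\Pi=0$. By (\ref{E}), the two actions therefore agree up to terms quadratic in $X^{ij}$. The next section shows that these terms are nonzero.

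\section{Off-shell background}

Take the gauge group $SU(2)$ and $\cW=\frac12\sigma_3W$, with $\partial_aW=0$ and $W\neq0$. We do not impose the equation of motion. The Bianchi identity makes $X^{ij}$ constant and $W$ quadratic in $\theta$. The two charged components of $v^{++}$ contribute equally, and we consider the one on which $\cW$ acts as $W$. The traceless, harmonic-independent matrices
\begin{equation}
w_\beta{}^\alpha=\frac{\ri}{2}D^-_\beta D^{+\alpha}W-\delta_\beta^\alpha X^{+-}~,\qquad
\bar w^{\dot\beta}{}_{\dot\alpha}=\frac{\ri}{2}\bar D^{-\dot\beta}\bar D^+_{\dot\alpha}\bar W
-\delta^{\dot\beta}_{\dot\alpha}X^{+-}
\label{w}
\end{equation}
are the self-dual and anti-self-dual parts of the field strength $F_{ab}$. Denote their eigenvalues by $\pm f$ and $\pm\bar f$. The auxiliary field enters through
\begin{equation}
\chi^2=(X^{+-})^2-X^{++}X^{--}=-\frac12X^{ij}X_{ij}~.
\end{equation}

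We claim that, when the gaugini vanish, $\Gamma^{(1)}=\int\rd^4x\,L$ with
\begin{equation}
L=\frac{f^2-\bar f^2}{8\pi^2}\int_0^\infty\frac{\rd s}{s}\,\re^{-sW\bar W}\,
\frac{(\cosh sf-\cosh s\chi)(\cosh s\bar f-\cosh s\chi)}{\cosh sf-\cosh s\bar f}~.
\label{L}
\end{equation}
The action (\ref{KM}) is given by the same integral with the extra factor $s\chi/\sinh s\chi$. Here $s=\ri t$, and the formulas are understood as expansions in $f$, $\bar f$ and $\chi$.

The first step is to find $\Pi\sq\Pi$. Write
\begin{equation}
\sq=K+M~,\qquad M=X^{+-}(\cD^0-1)+X^{--}\cD^{++}~,
\end{equation}
so that
\begin{align}
K&=\cD^m\cD_m+W\bar W+\frac{\ri}{2}(D^{+\alpha}W)\cD^-_\alpha
+\frac{\ri}{2}(\bar D^+_{\dot\alpha}\bar W)\bar\cD^{-\dot\alpha}+R~,\nonumber\\
R&=X^{++}\cD^{--}-X^{+-}\cD^0-X^{--}\cD^{++}~.
\end{align}
Both $K$ and $M$ preserve analyticity. Since $Ru^{\pm i}=-X^{ij}u^\pm_j$, the operator $R$ generates isospin rotations about $X^{ij}$, with eigenvalues $\pm\chi$ on a doublet. Hence $K$ commutes with $X^{\pm\pm}$ and $X^{+-}$. On $\cA_q$ one finds $[\cD^{++},M]=(q-1)X^{++}$. By (\ref{box}), $K$ therefore commutes with $\cD^{++}$, and so also with $M$ and $\Pi$.

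Let $v^{++}$ and $\tilde v^{++}$ be transverse, with opposite electric charges. Their product is analytic and annihilated by $D^{++}$. On such a superfield $[D^{++},(D^-)^4]$ gives a total space-time derivative, so $\int\rd^4x\,(D^-)^4(\tilde v^{++}v^{++})$ is independent of $u$. It follows that, for any function $\varphi(u)$ of charge zero,
\begin{equation}
\Pi\,\varphi\,\Pi=\Big(\int\rd u\,\varphi\Big)\,\Pi~.
\label{avg}
\end{equation}
On $\cT$ the operator $M$ is multiplication by $X^{+-}$, whose average vanishes. Thus
\begin{equation}
\sq_{\rm T}\,\Pi=K\,\Pi~.
\end{equation}

To treat (\ref{KM}) as well, put $X^{+-}=\chi c$. The variable $c$ is uniformly distributed on $[-1,1]$. For $v^{++}\in\cT$ we have $M\varphi(c)v^{++}=\chi\{c\varphi+(c^2-1)\varphi'\}v^{++}$. Differentiation in $s$ then verifies that
\begin{equation}
\re^{-sM}v^{++}=\frac{v^{++}}{\cosh s\chi+c\sinh s\chi}~.
\end{equation}
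Averaging over $c$ by means of (\ref{avg}), we obtain the extra factor announced above:
\begin{equation}
\Pi\,\re^{-s\sq}\,\Pi=\frac{s\chi}{\sinh s\chi}\;\re^{-sK}\,\Pi~.
\label{factor}
\end{equation}

The second step is to compute $\Tr(\re^{-sK}\Pi)$, which is the supertrace of $\re^{-sK}$ over the independent component fields of $\cT$. Define components at a value of $\theta$ where $D^i_\alpha W=\bar D^i_{\dot\alpha}\bar W=0$:
\begin{equation}
v_n(x,u)=\cD^-_{\hat\alpha_1}\cdots\cD^-_{\hat\alpha_n}v^{++}\big|~,\qquad n=0,\dots,4~.
\end{equation}
The component $v_n$ has harmonic charge $2-n$. Transversality expresses $\cD^{++}v_n$ through the $v_m$ with $m\leq n-2$. For $n=0,1,2$ this determines $v_n$ up to its part of isospin $1-n/2$, and for $n=3$ it determines $v_3$ completely. For $n=4$ it determines $v_4$, provided the harmonic average of the right-hand side vanishes. This single condition contains the isosinglet part of $W(\cD^-)^2v^{++}|$ with no derivatives, and can be solved for it.

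Next, commute the derivatives $\cD^-$ through $K$. The terms $X^{+-}$ from (\ref{w}) cancel against those from
$[\cD^-_{\hat\alpha},R]=-X^{+-}\cD^-_{\hat\alpha}+X^{--}\cD^+_{\hat\alpha}$, and we get
\begin{equation}
(Kv)_n=(\cD^m\cD_m+W\bar W+R+w_n)\,v_n+(\mbox{terms with }v_m,\ m<n)~.
\end{equation}
Here $w_n$ acts by $w$ or $\bar w$ on each spinor index. So $K$ is triangular, and only its diagonal blocks enter the supertrace. The independent fields and the eigenvalues of $R+w_n$ are
\begin{center}
\begin{tabular}{cll}
$n$ & fields & eigenvalues\\ \hline
0 & isotriplet scalar & $0,\ \pm2\chi$\\
1 & two isodoublet spinors & $\pm\chi\pm f,\ \ \pm\chi\pm\bar f$\\
2 & isosinglet vector and scalar & $\pm f\pm\bar f,\ \ 0$
\end{tabular}
\end{center}
with all signs independent. The supertrace of $\exp\{-s(R+w_n)\}$ is therefore
\begin{equation}
4\,(\cosh sf-\cosh s\chi)(\cosh s\bar f-\cosh s\chi)~.
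\label{char}
\end{equation}
The Euclidean field strength has skew eigenvalues $B_\pm=\frac12(f\pm\bar f)$, as on shell. Schwinger's kernel \cite{Sch} for $\cD^m\cD_m$ at coinciding points is
\begin{equation}
\frac{1}{(4\pi)^2}\,\frac{B_+B_-}{\sinh sB_+\,\sinh sB_-}
=\frac{1}{32\pi^2}\,\frac{f^2-\bar f^2}{\cosh sf-\cosh s\bar f}~.
\label{sch}
\end{equation}
The two charged components cancel the factor $\frac12$ in (\ref{one}). The product of (\ref{char}), (\ref{sch}) and $\re^{-sW\bar W}$ then gives (\ref{L}).

The last step is to restore the gaugini. Set
\begin{equation}
h(a,b)=\frac{\cosh a-\cosh b}{a^2-b^2}~,\qquad
\frac{h(f,\chi)\,h(\bar f,\chi)}{h(f,\bar f)}
=\frac12+\sum_{k=1}^\infty\omega_k(f,\bar f,\chi)~,
\end{equation}
with $\omega_k$ a homogeneous polynomial of degree $2k$. For example,
\begin{equation}
\omega_1=\frac{\chi^2}{12}~,\qquad
\omega_2=\frac{(f^2-\chi^2)(\bar f^2-\chi^2)}{480}+\frac{\chi^4}{240}~.
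\end{equation}
On all backgrounds with $\partial_aW=0$, the action is $\Gamma^{(1)}=\int\rd^{12}z\,\cL_{\rm eff}$, where
\begin{equation}
\cL_{\rm eff}=\frac{1}{16\pi^2}\ln\frac{W}{\mu}\,\ln\frac{\bar W}{\mu}
+\frac{1}{8\pi^2}\sum_{k=1}^\infty\frac{(2k-1)!}{2k(2k+1)}\,
\frac{\omega_k(f,\bar f,\chi)}{(W\bar W)^{2k}}
\label{Leff}
\end{equation}
and the scale $\mu$ drops out.

To check this, let $D^4=\frac1{16}(D^+)^2(D^-)^2$. At a point where $D^i_\alpha W=0$,
\begin{equation}
D^4\phi(W)=\big\{\det(w+X^{+-})-X^{++}X^{--}\big\}\phi''(W)=(\chi^2-f^2)\,\phi''(W)~.
\end{equation}
Together with its conjugate, this gives
\begin{equation}
D^4\bar D^4\cL_{\rm eff}=\frac{(f^2-\chi^2)(\bar f^2-\chi^2)}{8\pi^2(W\bar W)^2}
\Big\{\frac12+\sum_{k=1}^\infty\frac{(2k+1)!\;\omega_k}{(W\bar W)^{2k}}\Big\}~,
\end{equation}
which is the expansion of (\ref{L}). Both sides are top components of $x$-independent superfields, so neither depends on the value of $\theta$ at which it is computed. If $f^2\neq\chi^2$ and $\bar f^2\neq\chi^2$, the second spinor derivatives of $W$ and $\bar W$ form invertible matrices, and a shift of $\theta$ removes the gaugini. The remaining cases follow because each order of the expansion is polynomial in the spinor derivatives of $W$ and $\bar W$.

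At $\chi=0$, eq.~(\ref{L}) is the on-shell action of \cite{BKT,KM}. The first term of (\ref{Leff}) reproduces the off-shell four-derivative result of \cite{KM}. The next term is
\begin{equation}
\frac{1}{576\pi^2}\int\rd^{12}z\,\frac{\chi^2}{(W\bar W)^2}~.
\end{equation}
In $\Gamma^{(1)}_{\rm KM}$ it is cancelled by the factor in (\ref{factor}), so the two off-shell actions first differ at six derivatives. The difference is quadratic in the equation of motion and has no effect on one-loop on-shell quantities.

\begin{thebibliography}{99}
\bibitem{GIKOS} A. Galperin, E. Ivanov, S. Kalitzin, V. Ogievetsky and E. Sokatchev, Class. Quant. Grav. {\bf 1} (1984) 469.
\bibitem{Z} B.M. Zupnik, Phys. Lett. {\bf B183} (1987) 175.
\bibitem{GIOS} A. Galperin, E. Ivanov, V. Ogievetsky and E. Sokatchev, Class. Quant. Grav. {\bf 2} (1985) 601; 617.
\bibitem{BBKO} I.L. Buchbinder, E.I. Buchbinder, S.M. Kuzenko and B.A. Ovrut, Phys. Lett. {\bf B417} (1998) 61 [hep-th/9704214].
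\bibitem{BKO} I.L. Buchbinder, S.M. Kuzenko and B.A. Ovrut, Phys. Lett. {\bf B433} (1998) 335 [hep-th/9710142].
\bibitem{GNS} A. Galperin, Nguyen Anh Ky and E. Sokatchev, Mod. Phys. Lett. {\bf A2} (1987) 33.
\bibitem{BIP} I.L. Buchbinder, E.A. Ivanov and A.Yu. Petrov, hep-th/0210241.
\bibitem{BK} I.L. Buchbinder and S.M. Kuzenko, Mod. Phys. Lett. {\bf A13} (1998) 1623 [hep-th/9804168].
\bibitem{KM} S.M. Kuzenko and I.N. McArthur, Phys. Lett. {\bf B506} (2001) 140 [hep-th/0101127].
\bibitem{BKT} I.L. Buchbinder, S.M. Kuzenko and A.A. Tseytlin, Phys. Rev. {\bf D62} (2000) 045001 [hep-th/9911221].
\bibitem{KM2} S.M. Kuzenko and I.N. McArthur, Phys. Lett. {\bf B513} (2001) 213 [hep-th/0105121].
\bibitem{BIMS} I.L. Buchbinder, E.A. Ivanov, B.S. Merzlikin and K.V. Stepanyantz, arXiv:1907.12302.
\bibitem{K1} S.M. Kuzenko, {\it Exact propagators in harmonic superspace}, hep-th/0407242.
\bibitem{KM3} S.M. Kuzenko and I.N. McArthur, JHEP {\bf 0310} (2003) 029 [hep-th/0308136].
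\bibitem{K2} S.M. Kuzenko, {\it Self-dual effective action of $\cN=4$ SYM revisited}, hep-th/0410128.
\bibitem{Nahm} W. Nahm, in {\it Monopoles in Quantum Field Theory}, World Scientific, 1982.
\bibitem{H83} N.J. Hitchin, Commun. Math. Phys. {\bf 89} (1983) 145.
\bibitem{H98} N.J. Hitchin, {\it Integrable systems in Riemannian geometry}, in Surveys in Differential Geometry IV, International Press, 1998.
\bibitem{tH} G. 't Hooft, Nucl. Phys. {\bf B190} (1981) 455.
\bibitem{Sch} J. Schwinger, Phys. Rev. {\bf 82} (1951) 664.
\end{thebibliography}

\end{document}
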